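\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand\K{\mathcal{K}}
\newcommand\Pat{\mathcal{P}}
\newcommand\CC{\mathcal{C}}
\newcommand\Leg{\mathit{Leg}}
\newcommand\Pair{\mathit{Pair}}
\newcommand\Sat{\mathit{Sat}}
\newcommand\St{\mathit{St}}
\newcommand\tb{\mathit{tb}}
\newcommand\Z{\mathbb{Z}}

\title{Legendrian satellites of arbitrary knots}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For any companion knot and any pattern, we classify the Legendrian representatives of all but finitely many twists of the satellite in terms of Legendrian patterns and Legendrian companions. The structure theorem of Etnyre and V\'ertesi requires the companion to be uniformly thick and Legendrian simple, and we assume neither. We also show that in every knot type a solid torus of sufficiently negative slope thickens to a standard neighborhood of a Legendrian knot, which is unique once its Thurston--Bennequin invariant is taken minimal.
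\end{abstract}

\maketitle

\section{Introduction}

A satellite knot is built from a pattern and a companion, and one would like to build its Legendrian representatives in the same way. Etnyre and Honda \cite{EH03} did this for connected sums. Etnyre and V\'ertesi \cite{EV} did it for general patterns, provided the companion is uniformly thick and Legendrian simple. In this paper we show that both hypotheses can be dropped at the cost of excluding finitely many twists of the pattern.

We use the notation of \cite{EV}. Knots are oriented and the ambient manifold is $(S^3,\xi_{std})$. For a knot type $\K$, let $\Leg(\K;t)$ be the set of its Legendrian isotopy classes with $\tb=t$, and let $\overline{\tb}(\K)$ be the largest such $t$. Let $V=D^2\times S^1$ be a standard neighborhood of the zero section in the $1$-jet space of $S^1$. For a pattern $\Pat$ in $V$, let $\Leg_V(\Pat)$ be its set of Legendrian isotopy classes and $\Delta^m\Pat$ the result of adding $m$ right handed full twists.

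Placing a Legendrian pattern $Q$ in a standard neighborhood of a Legendrian knot $L$ gives the Legendrian satellite $Q(L)$ of Ng \cite{Ng}. It has type $(\Delta^m\Pat)(\K)$ when $L\in\Leg(\K;t)$ and $Q\in\Leg_V(\Delta^{m-t}\Pat)$. Let $\zeta,\sigma\colon V\to V$ be contact embeddings onto standard neighborhoods of the positive and negative stabilizations of the core. Then $Q(\St_+L)=(\zeta Q)(L)$ and $Q(\St_-L)=(\sigma Q)(L)$. So the satellite operation is defined on
\[
\Pair_m=\Big(\bigsqcup_{t\in\Z}\Leg_V(\Delta^{m-t}\Pat)\times\Leg(\K;t)\Big)\Big/\sim,
\]
where $\sim$ is generated by $(Q,\St_+L)\sim(\zeta Q,L)$ and $(Q,\St_-L)\sim(\sigma Q,L)$.

A knot $S$ can be a satellite in more than one way, and we keep track of this. Consider solid tori $N\supset S$ with oriented core of type $\K$ such that the Seifert framing identifies $(N,S)$ with $(V,\Delta^m\Pat)$. A \emph{marking} of $S$ is an isotopy class of such solid tori, the isotopies keeping $S$ in the interior. Let $\Leg^*((\Delta^m\Pat)(\K))$ be the set of Legendrian isotopy classes of marked knots. The satellite $Q(L)$ is marked by the neighborhood of $L$.

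\begin{theorem}\label{main}
Let $\K$ be any knot type and $\Pat$ any pattern. There are integers $C(\K)$ and $C(\Pat)$, depending only on $\K$ and only on $\Pat$ respectively, such that if
\[
m>\overline{\tb}(\K)+C(\Pat)\qquad\text{or}\qquad m\le -C(\K)-C(\Pat),
\]
then
\[
\Sat\colon \Pair_m\to\Leg^*\big((\Delta^m\Pat)(\K)\big)\colon (Q,L)\mapsto Q(L)
\]
is a bijection.
\end{theorem}

In particular, for these $m$ every Legendrian representative of $(\Delta^m\Pat)(\K)$ is a Legendrian satellite. The symmetry hypotheses of \cite{EV} serve to control the markings. If the marking is unique, the target of $\Sat$ is simply $\Leg((\Delta^m\Pat)(\K))$. If there are two markings, differing in the orientation of the core, one forgets the marking by adding the relation $(Q,L)\sim(fQ,-L)$, where $f$ is the contact involution of $V$ reversing the core.

For Legendrian simple, uniformly thick $\K$ the bijection holds for every $m$ by \cite[Theorems~5.7 and~5.9]{EV}. For general $\K$ some values of $m$ must be excluded: as noted in \cite{EV}, the results of \cite{EH05,ELT} show that $\Sat$ is not onto for many cables of positive torus knots. To our knowledge, the only satellites previously classified in this way for arbitrary companions are connected sums \cite{EH03} and sufficiently positive cables, due to Chakraborty, Etnyre and Min \cite{CEM}. Theorem~\ref{main} covers every pattern and both directions of twisting. For example it applies to the Whitehead patterns, whose Legendrian representatives are listed in \cite{EV}.

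The negative range rests on a weak form of uniform thickness that holds for all knots. Slopes are normalized so that a standard neighborhood of $L$ has slope $\tb(L)$.

\begin{theorem}\label{thick}
Let $N$ be a solid torus in any knot type $\K$, with convex boundary of slope $s\le -C(\K)$. Then $N$ is contained in a standard neighborhood of some $L\in\Leg(\K;\lceil s\rceil)$, and the Legendrian isotopy class of $L$ is determined by $N$.
\end{theorem}

\begin{corollary}\label{cables}
Let $\K$ be a nontrivial knot type and $p\ge2$. For all sufficiently negative $q$ prime to $p$, the cable of $\K$ of slope $q/p$ has maximal Thurston--Bennequin invariant $pq$, and its maximal representatives are in bijection with $\Leg(\K;\lceil q/p\rceil)\times\{+,-\}$.
\end{corollary}

Negative cables are described in \cite{CEM} in terms of the solid tori in the knot type $\K$, which are usually unknown. For uniformly thick $\K$, Chatterjee, Etnyre, Min and Rodewald \cite{CEMR} show that the cables in Corollary~\ref{cables} exhaust the maximal representatives, but leave open in general whether they are distinct. A related result valid for all knots is Etnyre's bound on the rotation numbers of non-destabilizable Legendrian knots \cite{Et}.

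Our constants are not explicit, in contrast to the bound for positive cables in \cite{CEM}. We also do not decide whether $\Sat$ is injective for the finitely many remaining $m$ when $\K$ is uniformly thick but not Legendrian simple.

The main task is to push a convex satellite torus, whose slope is close to the meridian, to the boundary of a standard neighborhood, and to do so in an essentially unique way. We find the necessary bypasses by adapting the finiteness method of Colin, Giroux and Honda \cite{CGH}. Contact structures that show few bypasses in a fixed cell decomposition differ by Lutz type modifications along surfaces. Here those surfaces have boundary, and the new point is that the modification then changes the Hopf invariant unless the torus is already standard. Uniqueness follows because there are so many bypasses that any two can be compared.

Section~\ref{prelim} recalls background. Section~\ref{balls} studies the bypasses in a cell decomposition, and Section~\ref{many} shows that there are many of them. Section~\ref{tori} uses this to find and compare standard tori. The results above are proved in Section~\ref{satellites}.

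\section{Preliminaries}\label{prelim}

\subsection{Convex surfaces}
We assume familiarity with convex surfaces and bypasses \cite{Gi,Ho1,EH01}. We use Giroux flexibility and Legendrian realization without comment, and slide the attaching arcs of bypasses through attaching arcs. Contactomorphisms preserve coorientations. On the boundary of a solid torus with meridian $\mu$ and longitude $\lambda$, the class $p\lambda+q\mu$ has slope $q/p$. We need the following facts.

\begin{enumerate}
\item[(C1)] A tight contact structure on a ball is determined up to isotopy by its boundary. The tight structure on $S^3$ is unique, and its contactomorphisms preserve Legendrian isotopy classes \cite{El}.
\item[(C2)] An attaching arc on the convex boundary of a tight ball supports a bypass inside the ball if and only if the corresponding surgery leaves the dividing set connected \cite{Ho2}.
\item[(C3)] In a tight solid torus with boundary slope $s$, the slopes of boundary parallel convex tori are exactly the rational numbers $s'\le s$. Between the boundary and such a torus, every rational slope in $[s',s]$ is realized by a convex torus with two dividing curves. A bypass attached to a convex torus can change the slope only if there are two dividing curves, and then only to a Farey neighbor \cite{Ho1}.
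\item[(C4)] If a Legendrian arc is smoothly isotopic to an arc $a$, relative to a neighborhood of its ends and inside an open set $U$, then after enough stabilizations it is Legendrian isotopic in $U$ to an arc $C^0$-close to $a$. This is the local argument of Fuchs and Tabachnikov \cite{FT}.
\item[(C5)] Isotopic convex surfaces are joined by a finite sequence of convex surfaces in which consecutive ones are disjoint and parallel. The same holds for systems of properly embedded disks with a given Legendrian boundary, if the boundary is allowed to alternate with a parallel copy. This is Colin's discretization \cite{Co,Ho2}.
\end{enumerate}

\subsection{Standard tori}
A convex torus bounding a solid torus $N$ is \emph{standard} if it has two dividing curves and integer slope. Then $N$ is a standard neighborhood of a Legendrian knot $L$. If $N$ represents a marking of a Legendrian knot $S$, identifying $N$ with $V$ turns $S$ into a Legendrian pattern $Q$, well defined up to isotopy by \cite[Corollary~2.5]{EV}. We write $[N,S]\in\Pair_m$ for the class of $(Q,L)$.

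\begin{lemma}\label{nested}
The class $[N,S]$ is unchanged by contactomorphisms of $S^3$. It is also unchanged when $N$ is replaced by a standard $N'\subset N$ containing $S$ whose boundary is parallel to $\partial N$ in the complement of $S$.
\end{lemma}

\begin{proof}
The first claim follows from (C1). For the second, $N\setminus N'$ factors into basic slices with integer boundary slopes, possibly none. So the core of $N'$ is $\St_+^a\St_-^bL$ for some $a,b\ge0$, and $Q=\zeta^a\sigma^bQ'$, where $Q'$ is the pattern in $N'$.
\end{proof}

\section{Bypasses in a cell decomposition}\label{balls}

\subsection{The model}\label{model}
We treat the two sides of a satellite torus together. Let $M$ be either the solid torus $V$, containing a knot $P\in\Pat$, or the exterior $X$ of $\K$, and let $T=\partial M$. On $T$ fix flat coordinates in which the meridian $\mu$ and the longitude $\lambda$ are straight and meet at a point $*$. The longitude is the product longitude for $V$ and the Seifert longitude for $X$.

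A \emph{placement} is an embedding of $M$ in $S^3$ with $T$ convex. For $M=V$ we require it to take $P$ to a Legendrian knot $S$. For $M=X$ we require it to be isotopic to the inclusion, and $S$ denotes any Legendrian knot outside $M$. We identify $M$ with its image. In both cases $T$ bounds a solid torus $N\supset S$. Let $s$ be the slope of the dividing set $\Gamma_T$ in the coordinates above, and let $2k$ be its geometric intersection number with $\mu$. Thus $T$ is standard exactly when $k=1$. The \emph{complexity} of $T$ is $|\Gamma_T\cap\mu|+|\Gamma_T\cap\lambda|$, counted in minimal position. A torus is \emph{beyond $T$} if it lies in the interior of $M\setminus S$ and is parallel to $T$ there.

Triangulate the complement of a collar $T\times I$ in $M$ so that the $1$-skeleton contains the inner copies of $\mu$ and $\lambda$, and contains $P$ if $M=V$. Let $G$ be this $1$-skeleton together with the edge $*\times I$. The complement $W$ of a regular neighborhood of $G$ is a handlebody. Its boundary consists of a \emph{tube} for each edge, a region for each interior vertex, and the punctured torus $T^\circ\subset T$. The triangles, together with $\mu\times I$ and $\lambda\times I$, give disks that cut $W$ into balls. Their boundary $c\subset\partial W$ meets each tube in longitudinal arcs and meets $T^\circ$ in $\mu$ and $\lambda$.

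We fix this model once and for all, and ``bounded'' will mean bounded in terms of it. Everything below also applies to the \emph{doubled} model, in which each disk is replaced by two parallel copies.

Given a placement, parametrize it so that $\Gamma_T$ is linear and passes through $*$. An \emph{admissible handlebody} $H\subset M$ is an image of the neighborhood of $G$ under an isotopy fixing $T$, containing $S$ if $M=V$, such that its complement, again called $W$, has convex boundary of the following form. On each vertex region the dividing set is a fixed one, namely that of a Darboux ball around a planar Legendrian star. On each tube it consists of two arcs spiraling uniformly from one end to the other. The \emph{twisting} of $H$ is the sum over all tubes of the absolute angles through which these arcs turn.

Admissible handlebodies exist. Identify neighborhoods of the vertices with Darboux balls, making the two edges of $P$ at a vertex opposite rays of the star. Then approximate the edges not in $P$ by Legendrian arcs and take a standard neighborhood of the resulting Legendrian graph.

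A \emph{triple} is a subarc of $c$ containing three consecutive points of the dividing set, pushed to one side of $c$. It is \emph{usable} if it lies in one tube or in $T^\circ$. Only boundedly many triples are not usable. A bypass in $W$ attached along a usable triple is an \emph{edge move} or a \emph{boundary move}, according to where the triple lies.

\begin{lemma}\label{moves}
\begin{enumerate}
\item Enlarging $H$ by disjoint edge moves gives an admissible handlebody. For a single edge move $\beta$, the resulting handlebody $H_\beta$ has twisting $2\pi$ less than that of $H$.
\item A boundary move $\beta$ gives a convex torus $T_\beta$ beyond $T$ of smaller complexity. If $T$ is not standard, the slope of $T_\beta$ lies in $[\lfloor s\rfloor,\lceil s\rceil]$.
\end{enumerate}
\end{lemma}

\begin{proof}
After bypasses are attached to a tube, its dividing set contains no closed curve and no arc returning to the same end, since either would yield an overtwisted disk. So it again consists of two spanning arcs. A bypass along a triple removes two intersections with the curve containing the triple. For an edge move this undoes one full turn. For a boundary move it lowers the intersection with one of $\mu,\lambda$ and does not raise the other. The claim about slopes follows from (C3).
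\end{proof}

\subsection{Inward points}
A \emph{system} $D$ is a collection of disjoint convex disks in $W$ with Legendrian boundary $c$. It cuts $W$ into tight balls. Let $B$ be one of them, with edges rounded, and let $\Gamma$ be the dividing curve separating $\partial B$ into disks $R_+$ and $R_-$. The push-offs of $c$ are disjoint circles on $\partial B$. They cross $\Gamma$ in finitely many \emph{points} and cut $R_\pm$ along \emph{chords}.

For a point $y$, let $y^\pm$ be the other end of the chord of $R_\pm$ at $y$. If $y^+\ne y^-$, these two chords form a triple. By (C2), whether the triple supports a bypass in $B$ depends only on the cyclic order of $y,y^+,y^-$, and exactly one of the two orders does. Orient $\Gamma$ so that this order is $y,y^+,y^-$. We then call $y$ \emph{inward}. If the order is $y,y^-,y^+$ we call $y$ \emph{outward}. The \emph{wedge} of $y$ is the open arc of $\Gamma$ between $y^+$ and $y^-$ that does not contain $y$. A \emph{run} is a maximal sequence of consecutive outward points on one circle.

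\begin{lemma}\label{zigzag}
Let $y_0,\dots,y_{n+1}$ be consecutive points on a circle, with $y_1,\dots,y_n$ outward. In one of the two directions along $\Gamma$ they occur in the cyclic order $y_0,y_1,y_3,y_5,\dots,y_4,y_2$. In particular the wedges of the points of a run are disjoint.
\end{lemma}

\begin{proof}
Suppose $y_0=y_1^+$, the other case being symmetric. As $y_1$ is outward, the order is $y_1,y_2,y_0$. As $y_2$ is outward and $y_2^-=y_1$, the point $y_3$ lies in $(y_1,y_2)$. As $y_3$ is outward and $y_3^+=y_2$, the point $y_4$ lies in $(y_3,y_2)$. Continue inductively.
\end{proof}

So no circle consists entirely of outward points, and there are no more runs than inward points.

A \emph{stack} is an annulus $S^1\times[0,1]\subset\partial B$ that meets the circles in vertical arcs and meets $\Gamma$ in two arcs spiraling monotonically from one boundary component to the other. Its core can be drawn to cross $\Gamma$ exactly twice.

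\begin{lemma}\label{stacks}
Suppose $B$ has at most $\nu$ inward points. Then there are disjoint stacks on $\partial B$ such that the number of stacks, the number of vertical arcs in each, and the number of points outside them are all bounded in terms of $\nu$ and the model.
\end{lemma}

\begin{proof}
An outermost chord of $R_+$ or $R_-$ joins adjacent points of $\Gamma$, so one of its ends is not outward. Hence there are boundedly many outermost chords, and the chords fall into boundedly many parallel families. Number the points consecutively along $\Gamma$. The outward points are divided into boundedly many maximal intervals $J$ on which the chords of each sign are parallel. On such an interval
\[
y^+=a-y,\qquad y^-=b-y
\]
for constants $a$ and $b$. The wedges of the points of $J$ have a common length $d$, with $d\equiv a-b$ modulo the number of points. Any $d$ consecutive points of $J$ have overlapping wedges, so by Lemma~\ref{zigzag} they lie in different runs. Thus $\min(d,|J|)\le\nu$.

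If $|J|$ is large compared with $\nu$, it follows that $d\le\nu$. The chords from $J$ fill one rectangle in $R_+$ and one in $R_-$. These share the side $J$, and their opposite sides agree except for $d$ points at each end. After trimming, their union is an annulus that meets $\Gamma$ in two spanning arcs and meets the circles in $d$ spirals. Straightening the spirals exhibits it as a stack. The second spanning arc lies in another long interval, which gives the same stack up to trimming. So the long intervals pair off, and the pairs give disjoint stacks containing all but boundedly many points.
\end{proof}

Call two inward points of a system \emph{compatible} if they support disjoint bypasses. This is automatic if they belong to different balls. Suppose $y$ and $z$ belong to the same ball and their triples have no point in common. The bypass at $y$ cuts $\Gamma$ at $y,y^+,y^-$ and reglues the three pieces, preserving their directions. So $z$ remains inward unless $z,z^+,z^-$ lie in three different pieces. Since chords do not cross, this happens only when
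\[
z\in(y^+,y^-),\qquad z^+\in(y^-,y),\qquad z^-\in(y,y^+).
\]
In that case we say $z$ \emph{opposes} $y$. This is the simplest of the pinwheels of Honda, Kazez and Mati\'c \cite{HKM}. If $z$ does not oppose $y$, the two are compatible by (C2).

\begin{lemma}\label{connect}
There is a number $\nu_0$, depending only on the model, such that if a system has more than $\nu_0$ inward points, then it has usable inward points, and any two of them are joined by a chain of usable inward points in which consecutive ones are compatible.
\end{lemma}

\begin{proof}
We find a bounded $n_0$ such that each usable inward point $y$ is joined by a chain to some member of any set of more than $n_0$ usable inward points. Then each chain class omits at most $n_0$ such points, and the lemma follows.

A triple shares points with at most four others. So we may assume that the set contains many points $z_1,\dots,z_n$ opposing $y$. Let $I$ be the arc $(y^-,y)$. A chord of $R_-$ with one end in $I$ has both ends in $I$. The points $x_i=z_i^+$ lie in $I$, and we number them in order along $I$.

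Follow the circle from $z_i$ through $x_i$ to the first inward point $q_i$, possibly $x_i$ itself. If $x_i$ is outward, then $x_i^-$ comes after $x_i$ in $I$, because $x_i^+=z_i\notin I$. By Lemma~\ref{zigzag}, $q_i$ then lies in $[x_i,x_i^-]$, and so does $q_i^-$. In every case, therefore, $q_i$ and $q_i^-$ lie in $I$, weakly on the same side of $x_i$.

Since $q_i\in I$, it does not oppose $y$. If $z_j$ opposes $q_i$, the chord from $q_i$ to $q_i^-$ separates $x_j$ from $z_j$. This fails for all $j<i$ or for all $j>i$. The map $i\mapsto q_i$ is at most two-to-one. So for $n$ large we can choose $i$, with at least five indices on each side, such that $q_i$ is usable and its triple shares no point with that of $y$. Then $q_i$ is compatible with $y$ and with some $z_j$.
\end{proof}

\section{Existence of many bypasses}\label{many}

\subsection{A homotopy obstruction}
Let $\eta$ be a cooriented plane field with trivial Euler class on a closed oriented $3$-manifold. Let $\widehat\Sigma\times[0,1]$ be a product neighborhood of a closed oriented surface, on which the unit normal $n$ of $\eta$ is independent of $t\in[0,1]$. Suppose $\widehat\Sigma$ is the union of a subsurface $F$ and disjoint disks $E_i$, that $\eta$ contains $\partial_t$ over $F$, and that in polar coordinates on $E_i$ we have
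\[
n=e^{\sqrt{-1}(1-\rho_i)\varphi}\quad\text{along }\partial E_i,\qquad \rho_i\ne0.
\]
Let $e_i$ be the Euler number of $\eta$ on $E_i$ relative to $\partial_t$.

Let $a\neq0$ be a common multiple of the $\rho_i$. Define a plane field $\eta^*$ as follows. Over $F$, rotate $n$ about $\partial_t$ through the angle $2\pi at$. Over $E_i$, replace $n(z)$ by $R\,n(R^{-1}z)$, where $R$ is rotation through $2\pi at/\rho_i$. The two prescriptions agree along $\partial E_i$, and they give $\eta$ at $t=0,1$.

\begin{lemma}\label{hopf}
If $\eta^*$ is homotopic to $\eta$, then $\displaystyle\sum_i\frac{\rho_i^2-1+e_i^2}{\rho_i}=0$.
\end{lemma}

\begin{proof}
As $\eta$ is a trivial bundle, $n$ is the first vector of a trivialization of the tangent bundle. Let $u$ be the first vector of a homotopic trivialization. For a generic unit field $n'$ the sets $\{n'=\pm u\}$ are links, oriented as preimages under the Gauss map. If $n'$ is homotopic to $n$, they are null-homologous and have linking number zero. We compute the change in this linking number from $n$ to the normal $n^*$ of $\eta^*$.

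On $\widehat\Sigma$ the bundles $u^\perp$ and $\partial_t^\perp$ have Euler numbers $0$ and $\chi(\widehat\Sigma)$. So we may take $u$ independent of $t$ and equal to $\partial_t$ except over some small disks in $F$. On each of these $u$ has degree $\delta=\pm1$ relative to $\partial_t$, and
\[
\sum\delta=-\tfrac12\chi(\widehat\Sigma)=\tfrac12\sum_i(\rho_i-1)
\]
by the Poincar\'e--Hopf theorem. On a small disk take $n$ constant and $u$ horizontal along exactly one circle, where $u=e^{-\sqrt{-1}\delta\varphi}$. Each of the two links then has one strand over this disk, and the two strands are oppositely oriented. For $n^*$ they make $-\delta a$ right handed full turns about each other. This changes the linking number by $\delta a$.

Over $E_i$ the two links have algebraically $d_+$ and $d_-$ strands, where $d_\pm$ is the degree of $n$ over $\pm\partial_t$. We have $d_+-d_-=1-\rho_i$ and $d_++d_-=e_i$. Passing to $n^*$ inserts $a/\rho_i$ right handed full twists, which changes the linking number by $a\,d_+d_-/\rho_i$. Nothing else changes, so the total is
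\[
a\sum_i\left(\frac{\rho_i-1}2+\frac{e_i^2-(1-\rho_i)^2}{4\rho_i}\right)
=\frac a4\sum_i\frac{\rho_i^2-1+e_i^2}{\rho_i}.\qedhere
\]
\end{proof}

\subsection{Tori of large slope}

\begin{proposition}\label{key}
For every $\nu$ there is a constant $C$, depending only on $\nu$ and the model, with the following property. If $T$ is not standard and $|s|\ge C$, then every system, for every admissible handlebody, has more than $\nu$ inward points.
\end{proposition}

\begin{proof}
Suppose not. Pulling back to the model, we obtain tight contact structures $\xi_j$, on $V$ if $M=V$ and on $S^3$ if $M=X$. They have at most $\nu$ inward points, $k_j\ge2$, and $|s_j|$ strictly increasing to infinity. We will show that two of them differ by a modification of the kind in Lemma~\ref{hopf}. Steps 1 and 2 follow the strategy of \cite{CGH}.

\smallskip\noindent\emph{Step 1: weights.}
By a \emph{face} we mean a disk of $D$ or a component of $\partial W\setminus c$. Apply Lemma~\ref{stacks} to each ball. The part of a stack between consecutive vertical arcs lies in a face. So the dividing set of each face consists of boundedly many \emph{bands} of parallel arcs. Cut $c$ into \emph{segments} at the corners of the bands and at the ends of the tubes. Subdivide and trim the stacks so that each vertical arc lies along a single segment and each stack $A$ makes a whole number $w_j(A)$ of turns.

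There are finitely many possibilities for the remaining data: the segments, the bands and their signs, the way the stacks run through them, and the number of points on each segment outside the stacks. Pass to a subsequence on which these data are constant and each $w_j(A)$ is either constant or strictly increasing. The dividing sets on $\partial W$ and $D$ are then determined by the number of dividing points on each segment.

Fix a segment $\tau$ and a side of $c$, and let $m(A,\tau)$ be the number of vertical arcs of $A$ along $\tau$ on that side. The number of dividing points on $\tau$ is
\begin{equation}\label{count}
\text{constant}+2\sum_Am(A,\tau)\,w_j(A).
\end{equation}
So if $y$ is a positive multiple of $w_{j'}-w_j$ with $j<j'$, then $y\geq 0$ and the sum $\sum_Am(A,\tau)y(A)$ is the same on both sides of $\tau$.

\smallskip\noindent\emph{Step 2: surfaces.}
Let $y$ be such a vector with even integer entries. Consider $\xi_j$ for any large $j$. Choose the characteristic foliations so that each band is ruled by Legendrian arcs crossing its dividing arcs, with the sides on $c$ among the rulings. Extend the rulings to a Legendrian foliation near the bands, and call its leaves \emph{fibers}.

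Put $\sum_Am(A,\tau)y(A)$ vertices on each segment $\tau$, and join them in order by arcs running along the bands, transverse to the fibers. This gives a graph in $\partial W\cup D$. On the boundary of each ball it consists of $y(A)$ curves parallel to the core of each stack $A$. On $\partial W$ it consists of meridians of tubes and of curves in $T^\circ$. Fill the stack curves and the meridians of tubes with disjoint disks. The result is a properly embedded surface $\Sigma\subset M$. It is two-sided, because it is the frontier of a neighborhood of the surface built from $y/2$.

A thin neighborhood $F$ of the graph in $\Sigma$ is transverse to the fibers, so $\xi_j$ cuts out a nonsingular line field on $F$. For a component $\gamma$ of $\partial F$, define $\rho(\gamma)$ by declaring that this line field would have index $1-\rho(\gamma)$ on a disk attached along $\gamma$. Then
\begin{equation}\label{PH}
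\sum_\gamma\rho(\gamma)=-\chi(F).
\end{equation}
The contact planes make a half turn about a fiber from one dividing arc to the next. Hence $|\rho(\gamma)|$ is half the algebraic intersection number of $\gamma$ with the dividing set, and the sign of $\rho(\gamma)$ is the handedness with which the dividing set spirals along $\gamma$. In particular $|\rho|=1$ for cores of stacks and for meridians of tubes.

Orient the lines of $\Gamma_T$ in parallel. This orients the bands in $T^\circ$ coherently across $\mu$ and $\lambda$. So each component of $\partial\Sigma$ crosses $\mu$ and $\lambda$ only in the sense that $\Gamma_T$ does. The components are therefore essential and coherently oriented, say in the class $p\lambda+q\mu$. They all have the same value $\rho_T$ of $\rho$, and
\[
|\rho_T|=k_j\,|ps_j-q|.
\]

\smallskip\noindent\emph{Step 3: $k_j$ is bounded.}
Take $y=2(w_2-w_1)$. Then $\partial\Sigma\ne\emptyset$, since otherwise \eqref{count} would give $|s_1|=|s_2|$. The surface $F$ does not depend on $j$, so \eqref{PH} bounds $|\rho_T|$ independently of $j$. As $|s_j|\to\infty$, this forces $p=0$, and then it bounds $k_j$. The argument resembles Hatcher's for boundary slopes \cite{Ha}.

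\smallskip\noindent\emph{Step 4: the modification.}
Pass to a subsequence on which $k_j=k\ge2$ is constant, each $w_j(A)$ is constant modulo $2k$, and a convex meridian disk of $N$ bounded by $\mu$ has a fixed dividing set. Fix $j<j'$ with $j$ large, and take $y=(w_{j'}-w_j)/k$. By \eqref{count}, $\partial\Sigma$ misses $\mu$ and is nonempty. So it consists of $b>0$ meridians, $b$ is even, and $|\rho_T|=k$.

We now close up $\Sigma$ to a surface $\widehat\Sigma$. If $M=X$, let $\eta=\xi_j$ on $S^3$ and cap $\Sigma$ with meridian disks of $N$. If $M=V$, glue on a second solid torus $N'$ with the same meridian to get $S^1\times S^2$, and cap $\Sigma$ with meridian disks of $N'$. Extend $\xi_j$ invariantly over a collar of $T$ and then over $N'$ as a plane field $\eta$. This is possible because $\xi_j$ has Euler number zero on $T$. The Euler number on a meridian disk of $N'$ can be changed by any even amount, so we may assume $\eta$ has trivial Euler class.

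In both cases $\widehat\Sigma$ is the union of a slightly enlarged $F$ and disks $E_i$. Slide each $\partial E_i$ along the fibers until it crosses the dividing set monotonically, as a round core of a stack or a straight meridian of a tube or of $T$. Then $\widehat\Sigma$ has a thin product neighborhood $\widehat\Sigma\times[0,1]$ whose intervals over $F$ lie in fibers. Near $\partial E_i\times[0,1]$ there are coordinates in which
\[
\xi_j=\ker(\cos\theta\,dr-\sin\theta\,d\varphi),\qquad\theta=\rho_i\varphi+\epsilon t,\quad\epsilon>0.
\]

Let $h(t)$ increase from $0$ to $1$ and be constant near the ends. Over $F$, give the contact planes an additional rotation of $2\pi kh(t)$ about the fibers, in the sense in which they already turn. Near $\partial E_i$ this replaces $\theta$ by $\theta^*=\theta+2\pi kh(t)$. Over $E_i$, pull $\eta$ back by the Dehn twist $\varphi\mapsto\varphi+g_i(t)$, where $g_i=2\pi kh/\rho_i$. Near $\partial E_i$ these two plane fields are given by the forms
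\[
\cos\theta^*\,dr-\sin\theta^*\,(d\varphi+v\,g_i'\,dt)
\]
with $v=0$ and $v=1$. For all $v\in[0,1]$ these forms are $r$-invariant and contact, since $\epsilon+2\pi k(1-v)h'>0$. So we may interpolate between them in a collar of $\partial E_i\times[0,1]$. We obtain a plane field $\eta^*$ that is contact on $M$, and on all of $S^3$ if $M=X$.

The differential of a Dehn twist is a rotation composed with a shear, and $v$ scales the shear. Scaling it to zero over all of $E_i$ shows that $\eta^*$ is homotopic to the plane field of Lemma~\ref{hopf}, with $a=-k$.

Consider a disk $E_i$ in a ball or a tube. Tilting the ruling of $\partial E_i\times[0,1]$ from vertical to horizontal shows that $\pm e_i$ is the rotation number of a Legendrian realization of $\partial E_i$. This is an unknot with $\tb=-1$ in a tight manifold, so $e_i=0$. As $|\rho_i|=1$, the disk contributes nothing to the sum in Lemma~\ref{hopf}. Each of the remaining $b$ disks contributes $(k^2-1+e_i^2)/\rho_T$. These terms have the same sign and are nonzero because $k\ge2$. So $\eta^*$ is not homotopic to $\eta$.

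\smallskip\noindent\emph{Step 5: the contradiction.}
The modification keeps $\partial W$, $D$ and the nearby parallel surfaces convex. It adds $2k$ dividing arcs to a band for each sheet of $\Sigma$ running along it. By \eqref{count}, the dividing sets on $\partial W$ and $D$ become those of $\xi_{j'}$. On each ball, and on $H$, the structure $\eta^*$ is the image of $\xi_j$ under Dehn twists along disks, with an invariant collar attached. So it is tight there. The handlebody $H$ is cut into balls by disks carrying one dividing arc each. By (C1), $\eta^*$ and $\xi_{j'}$ are therefore isomorphic on $M$, by a diffeomorphism preserving $\mu$.

A tight structure on a solid torus is determined by the dividing sets on its boundary and on one meridian disk. If $M=X$, it follows that the isomorphism extends over $N$. Then $\eta^*$ is a tight structure on $S^3$, so it is homotopic to $\eta$.

If $M=V$, let $\psi$ be the $b$-fold twist of $S^1\times S^2$ along a nonseparating sphere, chosen to restrict to meridional twists of $V$ and $N'$ and to act on $\Gamma_T$ as the modification does. Include the collar of $T$ in $V$. On $N'$ the fields $\eta^*$ and $\psi_*\eta$ are homotopic relative to the boundary, by construction. On $V$ both are tight, and they have the same dividing sets on the boundary and on a meridian disk bounded by $\mu$. So they are isotopic on $V$ relative to the boundary. Since $b$ is even, $\psi$ is isotopic to the identity, and again $\eta^*$ is homotopic to $\eta$.

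In both cases this contradicts Step 4.
\end{proof}

\section{Standard tori}\label{tori}

Two standard tori beyond $T$ are \emph{equivalent} if they are joined by a chain of standard tori beyond $T$ in which each step is of one of two kinds: one torus lies beyond the other, or the two differ by a contactomorphism supported in the interior of $M\setminus S$.

\begin{proposition}\label{unique}
There is a positive integer $C$, depending only on the model, such that for every placement with $|s|\ge C$ there is a standard torus beyond $T$, and any two are equivalent.
\end{proposition}

\begin{proof}
By Proposition~\ref{key} there is an integer $C_0\ge 4$ such that, when $T$ is not standard and $|s|\ge C_0$, Lemma~\ref{connect} applies to every system, in both the original and the doubled model. Set $C=C_0+1$. If $T$ is standard, the proposition follows by using a nearby parallel copy of $T$. So assume it is not.

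\smallskip\noindent\emph{Existence, for $|s|\ge C_0$.}
Every admissible $H$ has a move. An edge move lowers the twisting by $2\pi$, so after finitely many of them we find a boundary move. Thus every admissible $H$ has a boundary move $\beta$. By Lemma~\ref{moves}, $T_\beta$ has smaller complexity and its slope is still at least $C_0$ in absolute value. Induction on complexity gives a standard torus beyond $T$.

\smallskip\noindent\emph{Uniqueness, for $|s|\ge C$.}
We again induct on the complexity of $T$. For a boundary move $\beta$, the standard tori beyond $T_\beta$ exist and are all equivalent, by induction. Call their equivalence class the \emph{value} of $\beta$.

Two disjoint boundary moves have the same value. Indeed, by (C3), attaching both gives a torus whose slope is at least $C_0$ in absolute value. There is a standard torus beyond it, and this torus represents both values.

For an admissible $H$, let $\CC(H)$ be the set of values of its boundary moves. It is nonempty, and $\CC(H')\subset\CC(H)$ when $H'$ is obtained from $H$ by edge moves. We claim that $\CC(H)$ has exactly one element, and prove this by a second induction, on the twisting of $H$. Define the value of an edge move $\beta$ to be the unique element of $\CC(H_\beta)$. The claim follows from four observations.

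\begin{enumerate}
\item \emph{Disjoint moves have the same value.} We have seen this for two boundary moves. A boundary move disjoint from an edge move $\beta$ is a boundary move for $H_\beta$. For two edge moves, attaching both gives a handlebody $H'$ with $\emptyset\ne\CC(H')\subset\CC(H_\beta)\cap\CC(H_{\beta'})$.

\item \emph{All moves disjoint from a given system $D$ have the same value.} Such a move lies in one of the balls, along the triple of a usable inward point. Two bypasses along the same triple, made to agree near their attaching arc, have contactomorphic neighborhoods whose complements are tight balls. By (C1) they differ by a contactomorphism supported in the ball, so they have the same value. Now apply (1) and Lemma~\ref{connect}. Call the common value the value of $D$.

\item \emph{All systems have the same value.} Any two systems are isotopic, since $W$ is irreducible. By (C5) it suffices to compare two disjoint parallel systems. Together they form a system for the doubled model, which has a usable inward point. The corresponding move is disjoint from both.

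\item \emph{Every boundary move is disjoint from some system.} The bypass is a half disk attached to $\partial W$ away from $c$. So any system can be pushed off it by an isotopy supported near it, and then made convex.
\end{enumerate}

Next we show that every standard torus $T_1$ beyond $T$ represents the value of a bypass attached along a triple. Take a convex annulus from a meridian of $T$ to a meridian of $T_1$. Its dividing set has $2k\ge4$ endpoints on $T$ and two on $T_1$. So it yields a bypass $\beta_1$, lying between $T$ and $T_1$, attached along a straight segment parallel to $\mu$. Slide the attaching arc along $\Gamma_T$ to the middle of the square $T\setminus(\mu\cup\lambda)$. Since $|s|\geq 4$, the three dividing arcs it meets there are parallel arcs running from $\lambda$ to $\lambda$. So we can slide it on to a triple of $\lambda$ away from $*$. The torus $T_1$ lies beyond $T_{\beta_1}$, as required.

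Finally let $T_1$ and $T_2$ be standard tori beyond $T$, with bypasses $\beta_1$ and $\beta_2$ as above. These are disjoint from $S$. Choose a Legendrian realization of $G$ as in Subsection~\ref{model}, with its vertices off $\beta_1\cup\beta_2$. For each $i$, the edges not in $S$ can be pushed off $\beta_i$ by finger moves that avoid $S$, $T$ and the vertices. Stabilize those edges enough times. By (C4) there are then contactomorphisms $g_1,g_2$, supported in the interior of $M\setminus S$, such that each $g_i(\beta_i)$ is disjoint from the stabilized graph. So both are boundary moves for a thin admissible neighborhood $H$ of this graph. Their values are the classes of $T_1$ and $T_2$, and these agree because $\CC(H)$ has one element.
\end{proof}

\section{Satellites}\label{satellites}

Let $C(\Pat)$ and $C(\K)$ be the constants of Proposition~\ref{unique} for $M=V$ and $M=X$.

\begin{proof}[Proof of Theorem~\ref{main}]
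We construct an inverse to $\Sat$. Let $S$ be a marked Legendrian knot. Let $N$ represent its marking, with convex boundary $T$ of slope $s$ in Seifert coordinates. In the coordinates of the pattern $\Pat$ the slope is $s-m$. By Proposition~\ref{unique} and Lemma~\ref{nested}:
\begin{itemize}
\item if $|s-m|\ge C(\Pat)$, the standard tori beyond $T$ inside $N$ determine one class $u_{in}(T)\in\Pair_m$;
\item if $s\le-C(\K)$, the standard tori beyond $T$ outside $N$ determine one class $u_{out}(T)\in\Pair_m$.
\end{itemize}
When both are defined they are equal, because an inner and an outer standard torus are nested.

Suppose $m>\overline{\tb}(\K)+C(\Pat)$. By (C3), $N$ contains a standard neighborhood of slope $\lfloor s\rfloor$, so $s<\overline{\tb}(\K)+1$. Hence $u(T)=u_{in}(T)$ is always defined. If $T'$ is a parallel convex torus outside $T$, an inner standard torus for $T$ is also one for $T'$. So $u(T)=u(T')$.

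Suppose instead $m\le-C(\K)-C(\Pat)$. Then $s\ge m+C(\Pat)$ or $s\le-C(\K)$, so at least one of the two classes is defined. Call it $u(T)$. Let $T'$ be a parallel convex torus outside $T$, of slope $s'\ge s$. If $s\ge m+C(\Pat)$, the two tori have a common inner standard torus. If $s'\le-C(\K)$, they have a common outer one. Otherwise $s<-C(\K)<s'$, and by (C3) a standard torus lies between them. It represents both $u_{out}(T)$ and $u_{in}(T')$. So again $u(T)=u(T')$.

In both cases (C5), applied in the complement of $S$, shows that $u(T)$ depends only on $S$ and its marking. It is invariant under Legendrian isotopy by Lemma~\ref{nested}. Since $u(T)=[N_1,S]$ for a standard $N_1$ representing the marking, $\Sat(u(T))$ is the marked knot $S$. Conversely, if $S=Q(L)$, take $T$ to bound a standard neighborhood of $L$. Lemma~\ref{nested} then shows that $u(T)$ is the class of $(Q,L)$.
\end{proof}

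\begin{proof}[Proof of Theorem~\ref{thick}]
By Proposition~\ref{unique}, $N$ lies in a standard solid torus $N'$. By (C3) there is a standard $N_1$ of slope $\lceil s\rceil$ with $N\subset N_1\subset N'$. Let $L_1$ be its core. Also fix a standard $N_0\subset N$ of slope $\lfloor s\rfloor$, with core $L_0$.

If $s$ is an integer, then $L_1$ is isotopic to $L_0$ and we are done. Otherwise $L_0=\St_\pm L_1$, where the sign is that of the basic slice $N_1\setminus N_0$. All layers of a basic slice have the same sign, so this sign can be read off inside $N$. Thus $N$ determines the rotation number of $L_1$. As $L_1$ is an iterated stabilization of the core of $N'$, its isotopy class depends only on $N$ and $N'$. This class does not change when $N'$ is enlarged, or moved by a contactomorphism supported outside $N$. By Proposition~\ref{unique} it depends only on $N$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cables}]
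For fixed $p$ there are finitely many cable patterns up to twisting, so Theorem~\ref{main} applies for all sufficiently negative $q$. The marking is unique: the cabling torus is determined by the JSJ decomposition, and the orientation of its core by the winding number.

Put $n=\lceil q/p\rceil$ and let $L\in\Leg(\K;t)$. We use the classification of cable patterns in \cite[Theorem~4.6]{EV}. It gives $\tb(Q(L))\le pq$ for every pattern $Q$ of the appropriate type, with strict inequality if $t<n$. For $t=n$ exactly two patterns $Q^\pm$ give equality. For $t\geq n$ the patterns giving equality are the $\zeta^a\sigma^bQ^\pm$ with $a+b=t-n$, and their rotation numbers are distinct. Hence the assignment
\[
(\zeta^a\sigma^bQ^\pm,L)\longmapsto(\St_+^a\St_-^bL,\pm)
\]
is well defined and respects $\sim$. It identifies the classes in $\Pair_m$ having $\tb=pq$ with $\Leg(\K;n)\times\{+,-\}$.
\end{proof}

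\begin{remark}
The map $\Sat$ commutes with stabilization of the pattern. Transverse knots are Legendrian knots modulo negative stabilization \cite{EH01}. So Theorem~\ref{main} also classifies the transverse representatives of the same satellites, with transverse patterns in place of Legendrian ones.
\end{remark}

\end{document}
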